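\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}

\newcommand{\ca}{$C^*$-al\-ge\-bra}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\Pn}{$(\mathrm{P}_n)$}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\topdim}{topdim}
\DeclareMathOperator{\locdim}{locdim}

\title[Cuntz semigroups and nuclear dimension]
{Dimension of Cuntz semigroups and nuclear dimension: a short proof}
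\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 46L85; Secondary 54F45.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Thiel and Vilalta that the covering
dimension of the Cuntz semigroup of a \ca{} is at most the nuclear dimension of
the algebra, with equality in the subhomogeneous case.

The inequality is reduced to counting ranks of matrices.
For the equality, we do not invoke Winter's computation of the decomposition
rank of subhomogeneous \ca{s}.
We reprove it, without assuming separability, by gluing approximations one color
at a time.
\end{abstract}

\maketitle

%==========================================================================
\section{Introduction}

A compact Hausdorff space has dimension at most $n$ if its open covers have
refinements with $n+1$ colors, sets of equal color being disjoint.
The decomposition rank of Kirchberg and Winter \cite{KW04} and the nuclear
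dimension of Winter and Zacharias \cite{WZ10} carry this idea over to \ca{s} by
coloring finite-dimensional approximations.
Thiel and Vilalta \cite{TV22} carried it over to Cuntz semigroups, and their main
theorem compares the resulting invariants
(\cite[Theorem~B]{TV22}; in full, \cite[Theorems~4.1 and~4.11]{TV22}).
The purpose of this paper is to give an elementary proof of that theorem.

\begin{thmIntro}[\ref{prp:Bound}, \ref{prp:SH}]
\label{thmA}
Let $A$ be a \ca{}, not necessarily separable or unital.
Then $\dim(\Cu(A))\leq\dimnuc(A)$.
If $A$ is subhomogeneous, then
\[
\dim(\Cu(A))=\dimnuc(A)=\dr(A)=\topdim(A).
\]
\end{thmIntro}

In \cite{TV22}, the first statement is proved by a method of Robert \cite{Rob11}.
The approximations are first made asymptotically order-zero.
One then passes to ultraproducts, applies Riesz decomposition in an algebra of
real rank zero, and returns from the ultrapower to $A$.
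In Section~\ref{sec:bound} we keep the idea of decomposing on the
finite-dimensional side, but we use a single approximation, exactly as provided
by the definition of nuclear dimension.
The decomposition then amounts to an inequality between ranks of spectral
projections.

The difficult part of the second statement is $\dr(A)\leq\topdim(A)$.
In \cite{TV22} this is reduced, by means of $\sigma$-complete, cofinal families of
subalgebras, to the separable case, which is the main theorem of Winter's paper
\cite{Win04}.
Winter lifts an approximation from a quotient and combines it with a fine cover
of the top homogeneous stratum.
This destroys the coloring, which he restores by a relative barycentric
subdivision.
Since subdivision requires commuting elements, he also needs lifting theorems for
centers of bundles and for piecewise commuting maps;
see \cite[Sections~2--6]{Win04}.
We know of no later simplification of that proof.

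In Section~\ref{sec:gluing} we follow the same induction over strata, but we never
destroy the coloring: a new piece is only ever merged with old pieces \emph{of
its own color}.
For families of sets, this is the saturated union that Bell and Dranishnikov used
to prove union theorems for asymptotic dimension \cite[Section~2]{BD01}.
Our contribution is a version for order-zero maps (Lemma~\ref{prp:Local}), in which
one spectral projection separates the part to be merged from the part to be kept.
Different colors need not commute, so the subdivision and the two lifting theorems
are not needed.
Neither is the reduction to separable algebras.

Cutting along an approximate unit of an ideal is the usual first step in
estimating the nuclear dimension of an extension;
see \cite[Proposition~2.9]{WZ10}, and see \cite{EFS26} for recent results, based on
$KK$-theory, in the case of stable ideals.
The remaining inequality $\topdim(A)\leq\dim(\Cu(A))$ is easy, and our proof in
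Section~\ref{sec:SH} is a condensed form of the one in \cite{TV22}.

No result of \cite{TV22}, \cite{Win04} or \cite{Rob11} is used below.
The standard facts on which we rely are stated in Section~\ref{sec:prelim}.

%==========================================================================
\section{Preliminaries}
\label{sec:prelim}

Ideals are closed and two-sided.
Expressions such as $1-u$ and $a\leq b+\eps$ are read in the unitization.
We abbreviate `completely positive (contractive)' to cp.\ (cpc.).
The zero algebra is allowed throughout, and all dimensions take values in
$\NN\cup\{\infty\}$.

\begin{pgr}
For positive $a,b\in A\otimes\KK$, one writes $a\precsim b$ if $a$ is a limit of
elements $wbw^*$.
Identifying $a$ and $b$ when $a\precsim b\precsim a$ gives the \emph{Cuntz
semigroup} $\Cu(A)$, with order induced by $\precsim$ and addition induced by
orthogonal sums.
Its way-below relation is denoted by $\ll$.
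The following rules hold; see \cite{APT11, CEI08} for the first two.
\begin{enumerate}
\item[(C1)]
We have $[w^*w]=[ww^*]$, and $[a^m]=[a]=[\lambda a]$ for $m\geq1$ and $\lambda>0$.
If $a\leq b$, then $[a]\leq[b]$.
Further, $[a+b]\leq[a]+[b]$, with equality if $ab=0$.
\item[(C2)]
We have $x\ll[a]$ if and only if $x\leq[(a-\eps)_+]$ for some $\eps>0$.
\item[(C3)]
If $a\leq b+\eps$, then $[(a-\eps)_+]\leq[b]$.
\end{enumerate}
For (C3), note that $e:=(a-\eps)_+$ satisfies $e^3=e(a-\eps)e\leq ebe$.
\end{pgr}

\begin{dfn}[{\cite[Definition~3.1]{TV22}}]
\label{dfn:dim}
The dimension $\dim(\Cu(A))$ is the least $n$ such that for all
$x'\ll x\ll y_1+\ldots+y_r$ in $\Cu(A)$ one can find $z_{j,k}\in\Cu(A)$, where
$1\leq j\leq r$ and $0\leq k\leq n$, with
\begin{enumerate}[(i)]
\item $z_{j,k}\ll y_j$ for all $j,k$;
\item $x'\ll\sum_{j,k}z_{j,k}$;
\item $\sum_j z_{j,k}\ll x$ for all $k$.
\end{enumerate}
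\end{dfn}

\begin{pgr}
\label{pgr:oz}
Let $F$ be a finite-dimensional \ca.
An \emph{order-zero map} $\varphi\colon F\to A$ is a cp.\ map that preserves
orthogonality of positive elements.
Equivalently, $\varphi=h\rho(\cdot)$, where $h=\varphi(1)$ is positive and
$\rho\colon F\to A^{**}$ is a $*$-homomorphism whose range commutes with $h$;
see \cite[Theorem~3.3]{WZ09}.
For $t>0$, set
\[
(\varphi-t)_+:=(h-t)_+\rho(\cdot)=\kappa(h)\varphi(\cdot),
\qquad\text{where } \kappa(\lambda):=(\lambda-t)_+/\lambda,\quad \kappa(0):=0.
\]
This is an order-zero map into $A$, at distance at most $t$ from $\varphi$, and it
sends a projection $p$ to $(\varphi(p)-t)_+$.

For a partial isometry $v\in F$ we have $\varphi(v)^*\varphi(v)=\varphi(v^*v)^2$.
Hence, by (C1), the map $p\mapsto[\varphi(p)]$ on projections is monotone for
Murray--von Neumann subequivalence, and it is additive on orthogonal projections.

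Finally, every order-zero map $F\to A/I$ lifts to an order-zero map $F\to A$,
because the cone over $F$ is projective;
see \cite[Theorems~10.1.11 and~10.2.1]{Lor97} and \cite[2.4]{KW04}.
\end{pgr}

\begin{pgr}
One has $\dimnuc(A)\leq n$ if for each finite set $\FF\subseteq A$ and each $\eps>0$
there are finite-dimensional \ca{s} $F_0,\ldots,F_n$, cpc.\ maps
$\psi_k\colon A\to F_k$ and contractive order-zero maps $\varphi_k\colon F_k\to A$
such that
\[
\Big\|a-\sum_{k=0}^n\varphi_k\psi_k(a)\Big\|<\eps \qquad (a\in\FF).
\]
One has $\dr(A)\leq n$ if, in addition, one can arrange
$\|\sum_k\varphi_k(1)\|\leq1$.
Thus $\dimnuc(A)\leq\dr(A)$.
We also need that $\dimnuc(A\otimes\KK)=\dimnuc(A)$;
see \cite[Corollary~2.8]{WZ10}.
\end{pgr}

\begin{pgr}
\label{pgr:top}
A compact Hausdorff space $K$ has $\dim(K)\leq n$ if and only if every finite open
cover has a finite open refinement that splits into $n+1$ families, each consisting
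of pairwise disjoint sets;
see \cite[Proposition~1.5]{KW04}.

For a locally compact Hausdorff space $X$, the number $\locdim(X)$ is the supremum
of the dimensions of its compact subsets.
By the sum theorem for closed sets \cite[Chapter~3]{Pea75}, we have
$\locdim(X)\leq n$ as soon as each point has a compact neighborhood of dimension at
most $n$.
\end{pgr}

\begin{pgr}
\label{pgr:H}
A \ca{} $I$ is \emph{$d$-homogeneous} if all its irreducible representations have
dimension $d$.
Its spectrum $X$ is then locally compact and Hausdorff, and $I$ consists of the
continuous sections, vanishing at infinity, of a locally trivial $M_d$-bundle
over $X$;
see \cite[Theorem~3.2]{Fel61}.

Suppose that $I$ is an ideal in $A$.
An irreducible representation of $A$ either annihilates $I$ or extends the
evaluation at a point of $X$.
In this way, each $a\in A$ defines a continuous section $x\mapsto a(x)$.
The scalar sections $C_0(X)\subseteq I$ are central in $A$.
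The functions $u\in C_c(X)$ with $0\leq u\leq1$ form an approximate unit of $I$, so
that
\begin{equation}
\label{eq:quot}
\lim_u\|(1-u)a\|=\|a+I\| \qquad (a\in A).
\end{equation}
For compact $Y\subseteq X$, we let $A(Y)$ be the algebra of continuous sections
over $Y$.
The restriction map $A\to A(Y)$ is surjective, and every point has a compact
neighborhood $Y$ with $A(Y)\cong C(Y,M_d)$.
\end{pgr}

\begin{pgr}
\label{pgr:SH}
Let $A$ be \emph{subhomogeneous}, meaning that the dimensions of its irreducible
representations are bounded.
Let $I_d$ be the common kernel of those of dimension less than $d$.
Then $A=I_1\supseteq I_2\supseteq\ldots$, we have $I_d=0$ for large $d$, and
$I_d/I_{d+1}$ is a $d$-homogeneous ideal in $A/I_{d+1}$;
see \cite[Section~3.6]{Dix77}.
With $X_d$ denoting the spectrum of $I_d/I_{d+1}$, the \emph{topological dimension}
of Brown and Pedersen \cite{BP09} is
\[
\topdim(A)=\max_d\ \locdim(X_d).
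\]
\end{pgr}

%==========================================================================
\section{Cuntz semigroups and nuclear dimension}
\label{sec:bound}

In this section, we prove the first statement of Theorem~\ref{thmA}.
We write $\chi_{>t}$ for the characteristic function of $(t,\infty)$.

\begin{thm}
\label{prp:Bound}
For every \ca{} $A$, we have $\dim(\Cu(A))\leq\dimnuc(A)$.
\end{thm}
\begin{proof}
Suppose that $\dimnuc(A)\leq n$, and let $x'\ll x\ll y_1+\ldots+y_r$ in $\Cu(A)$.
Write $x=[a]$ and $y_j=[b_j]$, with $\|a\|\leq1$ and with $b_1,\ldots,b_r$ pairwise
orthogonal.
By (C2), there is $\eta\in(0,1)$ such that
\[
x'\ll[(a-(4n+5)\eta)_+].
\]
Since $a\precsim\sum_jb_j$, there are elements $c_j=wb_jw^*$ with
$\|a-\sum_jc_j\|\leq\eta$.
Note that $[c_j]\leq y_j$.
Using $\dimnuc(A\otimes\KK)\leq n$, choose $F_k,\psi_k,\varphi_k$ for $k=0,\ldots,n$
that approximate $a,c_1,\ldots,c_r$ to within $\eta^2/r$.

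\textbf{Step~1:} \emph{We decompose in $F_k$.}
Consider the projections
\[
p_k:=\chi_{>2\eta}(\psi_k(a)), \qquad q_{j,k}:=\chi_{>\eta/r}(\psi_k(c_j)).
\]
Fix a matrix summand of $F_k$.
If a unit vector $\xi$ lay in the range of $p_k$ and in the kernels of
$q_{1,k},\ldots,q_{r,k}$, then
\[
2\eta<\langle\psi_k(a)\xi,\xi\rangle
\leq\eta+\sum_j\langle\psi_k(c_j)\xi,\xi\rangle\leq2\eta,
\]
which is absurd.
So, in every summand, the rank of $p_k$ is at most the sum of the ranks of
$q_{1,k},\ldots,q_{r,k}$.
Therefore $p_k=p_{1,k}+\ldots+p_{r,k}$ with orthogonal projections $p_{j,k}\in F_k$
such that $p_{j,k}$ is Murray--von Neumann subequivalent to $q_{j,k}$.

\textbf{Step~2:} \emph{We transfer the decomposition to $\Cu(A)$.}
For a projection $q\in F_k$, set $\mu_k(q):=[(\varphi_k(q)-2\eta)_+]$, and define
$z_{j,k}:=\mu_k(p_{j,k})$.
Applying \ref{pgr:oz} to the order-zero map $(\varphi_k-2\eta)_+$, we get
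\[
z_{j,k}\leq\mu_k(q_{j,k}), \qquad \sum_jz_{j,k}=\mu_k(p_k).
\]

Let $(q,c)$ be one of the pairs $(q_{j,k},c_j)$ or $(p_k,a)$.
Then $q\leq\frac{r}{\eta}\psi_k(c)$, and so
\[
\varphi_k(q)\leq\frac{r}{\eta}\sum_{l=0}^n\varphi_l\psi_l(c)
\leq\frac{r}{\eta}\,c+\eta.
\]
By (C2) and (C3), we obtain $\mu_k(q)\ll[(\varphi_k(q)-\eta)_+]\leq[c]$.
This proves conditions (i) and~(iii) of Definition~\ref{dfn:dim}.

For (ii), we use $\psi_k(a)\leq p_k+2\eta$ to get
\[
a\leq\eta+\sum_k\big(\varphi_k(p_k)+2\eta\big)
\leq(4n+5)\eta+\sum_k(\varphi_k(p_k)-2\eta)_+.
\]
Now (C3) and (C1) give
$x'\ll[(a-(4n+5)\eta)_+]\leq\sum_k\mu_k(p_k)=\sum_{j,k}z_{j,k}$.
\end{proof}

%==========================================================================
\section{Gluing along a homogeneous ideal}
\label{sec:gluing}

In this section, we show that a strong form of the estimate $\dr\leq n$ passes from
$A/I$ to $A$ whenever $I$ is homogeneous of topological dimension at most $n$;
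see Proposition~\ref{prp:Gluing}.

The commutative picture is the following.
Cover a closed subset of a compact space by colored open sets, such that sets of
equal color have disjoint closures.
Cover what remains by much smaller colored sets.
A small set meets at most one large set of its own color.
If it meets one, we unite the two, and otherwise we keep it as a new set.
For matrix-valued functions, both cases occur at once on complementary subspaces;
see Lemma~\ref{prp:Local}.

\begin{dfn}
\label{dfn:cover}
Fix $n\in\NN$.
Let $\FF\subseteq A$ be a finite set of self-adjoint contractions, and let $\eps>0$.
An \emph{$(\FF,\eps)$-cover} of $A$ consists of finite-dimensional \ca{s} $F_k$,
cpc.\ maps $\psi_k\colon A\to F_k$ and order-zero maps $\varphi_k\colon F_k\to A$, for
$k=0,\ldots,n$, such that $h_k:=\varphi_k(1)$ and $h:=\sum_kh_k$ satisfy
\begin{enumerate}[(a)]
\item $\|h\|\leq1$;
\item $\|a-ha\|<\eps$ for $a\in\FF$;
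\item $\|h_ka-\varphi_k\psi_k(a)\|<\eps$ for $a\in\FF$ and $k=0,\ldots,n$.
\end{enumerate}
We say that $A$ has \emph{property} \Pn{} if such covers exist for all $\FF$ and
$\eps$.
\end{dfn}

Conditions (b) and (c) give $\|a-\sum_k\varphi_k\psi_k(a)\|<(n+2)\eps$.
Thus, \Pn{} implies $\dr(A)\leq n$.
The advantage of (c) is that it concerns one color only.

\begin{lma}
\label{prp:Local}
Let $I\subseteq A$ be a $d$-homogeneous ideal with spectrum $X$, let $\FF\subseteq A$
be a finite set of self-adjoint elements, and let $\eps>0$.
Let $F$ be finite-dimensional, let $\psi\colon A\to F$ be cpc., and let
$\varphi\colon F\to A$ be an order-zero map with
\[
\|\varphi(1)a-\varphi\psi(a)\|\leq\eps^2 \qquad (a\in\FF).
\]
Set $\bar\varphi:=(\varphi-2\eps)_+$.
Then, for each $x\in X$, there are a compact neighborhood~$Y$ of $x$, a
finite-dimensional \ca{} $G$, a cpc.\ map $\gamma\colon A\to G$ and a unital
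$*$-homomorphism $\theta\colon F\oplus G\to A(Y)$ such that, in $A(Y)$,
\begin{enumerate}[(1)]
\item
$\bar\varphi(1)\theta(b,c)=\theta(b,c)\bar\varphi(1)=\bar\varphi(b)$ for $b\in F$ and
$c\in G$;
\item
$\|a-\theta(\psi(a),\gamma(a))\|\leq3\eps$ for $a\in\FF$.
\end{enumerate}
\end{lma}
\begin{proof}
Set $h:=\varphi(1)$, and pick $s\in(\eps,2\eps)$ that is not an eigenvalue of $h(x)$.
Choose a compact neighborhood $Y$ of $x$ such that $A(Y)\cong C(Y,M_d)$ and such that
$s$ is not an eigenvalue of $h(y)$ for any $y\in Y$.
From now on, we compute in $A(Y)$.
There, $p:=\chi_{>s}(h)$ is a projection.
Close projections are unitarily equivalent, so after shrinking $Y$ and changing the
trivialization we may assume that $p$ is constant.
Shrinking $Y$ again, we arrange that $\|a-a(x)\|\leq\eps$ for $a\in\FF$.

Let $f(\lambda):=1/\lambda$ for $\lambda>s$, and $f(\lambda):=0$ for $\lambda<s$.
Then $f(h)h=p$ and $\|f(h)\|\leq1/\eps$.
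Writing $\varphi=h\rho(\cdot)$ as in \ref{pgr:oz}, we see that
\[
\sigma:=f(h)\varphi(\cdot)=p\rho(\cdot)
\]
is a unital $*$-homomorphism $F\to pA(Y)p$.
With $q:=1-p$, define
\[
G:=qM_dq, \qquad \gamma(a):=qa(x)q, \qquad \theta(b,c):=\sigma(b)+c.
\]
Since $s<2\eps$, the element $\bar\varphi(1)=(h-2\eps)_+$ lies in $pA(Y)p$.
It commutes with the range of $\rho$, and (1) follows.

To prove (2), let $a\in\FF$.
Then
\[
\|pa-\sigma\psi(a)\|=\big\|f(h)\big(ha-\varphi\psi(a)\big)\big\|\leq\eps.
\]
Multiplying by $q$ on the right gives $\|paq\|\leq\eps$, and taking adjoints gives
$\|qap\|\leq\eps$.
Hence each of the three terms in
\[
a-\theta(\psi(a),\gamma(a))=\big(pa-\sigma\psi(a)\big)+qap+q\big(a-a(x)\big)q
\]
has norm at most $\eps$.
\end{proof}

\begin{prp}
\label{prp:Gluing}
Let $I\subseteq A$ be a homogeneous ideal whose spectrum $X$ satisfies
$\locdim(X)\leq n$.
If $A/I$ has property \Pn, then so does $A$.
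\end{prp}
\begin{proof}
Let $\FF\subseteq A$ be a finite set of self-adjoint contractions, and let
$\eps\in(0,1)$.
It suffices to construct an $(\FF,(2n+8)\eps)$-cover of $A$.

\textbf{Step~1:} \emph{We lift a cover of the quotient.}
Take a cover of $A/I$ for the image of $\FF$ and the tolerance $\eps^2$.
Scaling its order-zero maps by a constant slightly less than $1$, we make all the
inequalities (a)--(c) strict.
Compose its cpc.\ maps with the quotient map, and lift its order-zero maps to $A$.
By \eqref{eq:quot}, after multiplying the lifts by $1-e$ for a suitable
$e\in C_c(X)$ with $0\leq e\leq1$, we have cpc.\ maps $\psi_k\colon A\to F_k$ and
order-zero maps $\varphi_k\colon F_k\to A$ such that $h_k:=\varphi_k(1)$ and
$h:=\sum_kh_k$ satisfy
\begin{equation}
\label{eq:lift1}
\|h\|\leq1, \qquad \|h_ka-\varphi_k\psi_k(a)\|<\eps^2 \qquad (a\in\FF).
\end{equation}
Condition (b) still holds modulo $I$.
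So \eqref{eq:quot} also provides $u\in C_c(X)$ with $0\leq u\leq1$ and
\begin{equation}
\label{eq:lift2}
\|(1-u)(a-ha)\|<\eps^2 \qquad (a\in\FF).
\end{equation}
Set $\bar\varphi_k:=(\varphi_k-2\eps)_+$ and $\bar h_k:=\bar\varphi_k(1)$.

\textbf{Step~2:} \emph{We add new pieces over the support $K$ of $u$.}
For each $x\in K$, apply Lemma~\ref{prp:Local} to each of the $n+1$ pairs
$(\psi_k,\varphi_k)$, and let $W_x$ be the intersection of the interiors of the
resulting neighborhoods of $x$.
Since $K$ is compact and $\dim(K)\leq n$, the cover of $K$ by the sets $W_x$ has a
finite refinement with $n+1$ colors as in \ref{pgr:top}.
Take a subordinate partition of unity on $K$, multiply it by $u$, and extend by zero.
This yields finitely many positive functions $g_{k,i}\in C_c(X)$, each vanishing
outside some $W_x$, with
\[
\sum_{k,i}g_{k,i}=u, \qquad g_{k,i}\,g_{k,i'}=0 \quad\text{for } i\neq i'.
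\]
For each $(k,i)$, fix such a point $x$, and let $G_{k,i},\gamma_{k,i},\theta_{k,i}$ be
the data given by Lemma~\ref{prp:Local} for $x$ and the color $k$.
Extending by zero, we regard $g_{k,i}\theta_{k,i}(\cdot)$ as a cp.\ map into $I$.
Define
\begin{gather*}
F_k':=F_k\oplus\bigoplus_iG_{k,i}, \qquad
\psi_k':=\psi_k\oplus\bigoplus_i\gamma_{k,i}, \\
\varphi_k'\big(b,(c_i)_i\big):=(1-u)\bar\varphi_k(b)+\sum_ig_{k,i}\,\theta_{k,i}(b,c_i).
\end{gather*}
Then $\psi_k'$ is cpc., $\varphi_k'$ is cp., and
$h_k':=\varphi_k'(1)=(1-u)\bar h_k+\sum_ig_{k,i}$.

\textbf{Step~3:} \emph{We check that these maps form a cover.}
Orthogonality can be tested in irreducible representations, so it is enough to see
that $\pi\varphi_k'$ has order zero for each irreducible representation $\pi$ of $A$.
If $\pi(g_{k,i})=0$ for all $i$, then $\pi\varphi_k'$ is a nonnegative multiple of the
order-zero map $(b,(c_i)_i)\mapsto\pi\bar\varphi_k(b)$.
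Otherwise, $\pi$ is the evaluation at a point $y\in X$, and $g_{k,i_0}(y)\neq0$ for
exactly one index $i_0$.
By Lemma~\ref{prp:Local}(1),
\[
\varphi_k'\big(b,(c_i)_i\big)(y)=h_k'(y)\,\theta_{k,i_0}(b,c_{i_0})(y).
\]
This is a $*$-homomorphism multiplied by a positive matrix commuting with its range,
so it has order zero.

Set $\bar h:=\sum_k\bar h_k$ and $h':=\sum_kh_k'=(1-u)\bar h+u$.
Since $0\leq\bar h\leq h\leq1$ and $u$ is central, we have $0\leq h'\leq1$, which is (a).
Let $a\in\FF$.
By \eqref{eq:lift2} and $\|h-\bar h\|\leq2(n+1)\eps$, we get
\[
\|a-h'a\|=\|(1-u)(a-\bar ha)\|<\eps^2+2(n+1)\eps<(2n+3)\eps,
\]
which gives (b).
Finally,
\[
h_k'a-\varphi_k'\psi_k'(a)
=(1-u)\big(\bar h_ka-\bar\varphi_k\psi_k(a)\big)
+\sum_ig_{k,i}\big(a-\theta_{k,i}(\psi_k(a),\gamma_{k,i}(a))\big).
\]
The first term has norm less than $\eps^2+4\eps$, by \eqref{eq:lift1} and
$\|\varphi_k-\bar\varphi_k\|\leq2\eps$.
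The sum has norm at most $3\eps$, by Lemma~\ref{prp:Local}(2) and
$\sum_ig_{k,i}\leq1$.
The total is less than $8\eps$, which gives (c).
\end{proof}

%==========================================================================
\section{Subhomogeneous \texorpdfstring{$C^*$}{C*}-algebras}
\label{sec:SH}

In this section, we complete the proof of Theorem~\ref{thmA}.
The missing ingredient is a lower bound for the dimension of the Cuntz semigroup.
We obtain it from the rank argument of \cite[Lemma~4.6]{TV22}, applied directly in
$\Cu(A)$.

\begin{lma}
\label{prp:Lower}
Let $Y$ be a compact Hausdorff space, and let $\pi\colon A\to C(Y,M_d)$ be a
surjective $*$-homomorphism.
Then $\dim(Y)\leq\dim(\Cu(A))$.
\end{lma}
\begin{proof}
For $z=[c]\in\Cu(A)$ and $t\in Y$, let $\widehat z(t)$ be the rank of
$(\pi\otimes\mathrm{id}_\KK)(c)(t)$.
The function $\widehat z$ is lower semicontinuous, and $z\mapsto\widehat z$ is
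well-defined, additive and order-preserving.

Suppose that $\dim(\Cu(A))\leq n$, and let $U_1,\ldots,U_r$ be an open cover of $Y$.
Choose a subordinate partition of unity $f_1,\ldots,f_r$ and a rank-one projection
$e\in M_d$.
Lift $f_j\otimes e$ to a positive element $b_j\in A$, and set $b:=\sum_jb_j$.
Then
\[
x':=[(b-\tfrac23)_+]\ \ll\ x:=[(b-\tfrac13)_+]\ \ll\ [b_1]+\ldots+[b_r],
\]
and both $x'$ and $x$ have constant rank one, because $\pi(b)=1\otimes e$.
Take $z_{j,k}$ as in Definition~\ref{dfn:dim}, and let $V_{j,k}$ be the open set on
which $\widehat{z_{j,k}}$ is nonzero.
Then $V_{j,k}\subseteq U_j$ by (i), these sets cover $Y$ by (ii), and
$V_{1,k},\ldots,V_{r,k}$ are pairwise disjoint by (iii).
Hence $\dim(Y)\leq n$.
\end{proof}

\begin{thm}
\label{prp:SH}
Every subhomogeneous \ca{} $A$ satisfies
\[
\dim(\Cu(A))=\dimnuc(A)=\dr(A)=\topdim(A).
\]
\end{thm}
\begin{proof}
We use the notation of \ref{pgr:SH} and show that
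\[
\topdim(A)\leq\dim(\Cu(A))\leq\dimnuc(A)\leq\dr(A)\leq\topdim(A).
\]

Apply \ref{pgr:H} to the ideal $I_d/I_{d+1}$ of $A/I_{d+1}$.
It shows that each point of $X_d$ has a compact neighborhood $Y$ such that $C(Y,M_d)$
is a quotient of $A$.
Thus, the first inequality follows from Lemma~\ref{prp:Lower} and \ref{pgr:top}.
The second is Theorem~\ref{prp:Bound}, and the third holds by definition.

For the last, suppose that $\topdim(A)\leq n$.
The algebra $A/I_1=0$ has property \Pn.
If $A/I_d$ has \Pn, then so does $A/I_{d+1}$, by Proposition~\ref{prp:Gluing} applied
to the ideal $I_d/I_{d+1}$.
Since $I_d=0$ for large $d$, we conclude that $A$ has \Pn, and therefore
$\dr(A)\leq n$.
\end{proof}

The commutative case recovers \cite[Proposition~A and Theorem~4.9]{TV22}.

\begin{cor}
If $X$ is locally compact and Hausdorff, then $\Cu(C_0(X))$ has dimension
$\locdim(X)$.
For compact $X$, this number is $\dim(X)$.
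\end{cor}

%==========================================================================
\end{document}
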